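# The Northcott property for anticyclotomic and ring class towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the anticyclotomic $\mathbb Z_\ell$-extension of an imaginary quadratic field contains only finitely many numbers of bounded Weil height. The same holds for large ring class towers over any number field. Among the Galois extensions of $\mathbb Q$ that are abelian over some number field and ramified at finitely many primes, we determine exactly which have the Northcott property: they are those that contain no cyclotomic $\mathbb Z_\ell$-extension. In these fields we obtain $h(\alpha)\gg\log\log\log\deg\alpha$. All results come from one explicit inequality, which uses relations between Frobenius elements in place of discriminants or local degrees.

## 1. Introduction

Let $h$ be the absolute logarithmic Weil height. A field $L\subseteq\overline{\mathbb Q}$ has the *Northcott property* (N) if $\{\alpha\in L: h(\alpha)\le T\}$ is finite for every $T$. Number fields have (N), because by Northcott's theorem there are only finitely many algebraic numbers of bounded degree and height. Bombieri and Zannier [BZ] and Dvornicich and Zannier [DZ] asked which fields of infinite degree have (N).

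### Previous results

Property (N) is preserved by finite extensions [DZ, Theorem 2.1]. Beyond this, three sources of examples are known; see [W2] and [J] for recent accounts.

1. **Finite exponent.** Let $K^{(m)}$ be the compositum of all extensions of degree at most $m$ of a number field $K$. Its maximal abelian subextension $K^{(m)}_{ab}$ has (N) [BZ, Theorem 1]. Bombieri and Zannier asked whether $K^{(m)}$ itself has (N). A positive answer is announced in the preprint [Pr], while the later paper [MTWY] treats the question as open and proves partial results. We use neither.
2. **Small local degrees.** A Galois extension of $\mathbb Q$ has (N) if
$$\sum_p \frac{\log p}{e_p(p^{f_p}+1)}=\infty,$$
where $e_p$ and $f_p$ are the ramification index and residue degree [BZ, Theorem 2]. Checcoli and Fehm [CF] constructed infinite extensions of this kind. Dixit and Kala [DK] extended the criterion to non-Galois fields.
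3. **Large discriminants.** A tower has (N) if its normalized relative discriminants tend to infinity. This is Widmer's criterion [W1], refined in [W2] and applied in [CW] and [MTWY].

None of these applies to the anticyclotomic $\mathbb Z_\ell$-extension of an imaginary quadratic field $K$. Its Galois group has infinite exponent. The series in (2) converges, since the primes $p\ne\ell$ that split in $K$ have $f_p=\infty$ and the inert primes have $f_p\ge2$. The normalized discriminants in (3) are bounded, since only primes above $\ell$ ramify. For this tower the height was known to be bounded away from $0$ outside $0$ and the roots of unity [AZ]. I know of no earlier example of a $\mathbb Z_\ell$-extension with (N).

### New results

We say that $L$ has property (N$^+$) if there is $c>0$ such that
$$h(\alpha)\ge c\,\log\log\log[\mathbb Q(\alpha):\mathbb Q]$$
for all $\alpha\in L$ of sufficiently large degree. By Northcott's theorem, (N$^+$) implies (N). Density always means natural density in the set of primes.

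For a number field $K$, let $K[n]$ be the ring class field of the order $\mathbb Z+n\mathcal O_K$. If $K$ is imaginary quadratic, $K[n]$ is generated over $K$ by the singular modulus $j(\mathbb Z+n\mathcal O_K)$. For a set $\mathcal R$ of primes, let $K[\mathcal R]$ be the compositum of the $K[n]$ for which all prime factors of $n$ lie in $\mathcal R$.

**Theorem 1.** *Let $K$ be a number field, $\mathcal R$ a set of primes of density zero, and $m\geq1$. Then the compositum $K[\mathcal R]\cdot K^{(m)}_{ab}$ has* (N$^+$). *In particular, the anticyclotomic $\mathbb Z_\ell$-extension of every imaginary quadratic field has the Northcott property, for every prime $\ell$.*

The cyclotomic $\mathbb Z_\ell$-extension of $\mathbb Q$ does not have (N). The next theorem shows that, in a natural class of fields, it is the only obstruction.

**Theorem 2.** *Let $L/\mathbb Q$ be a Galois extension that is ramified at finitely many primes and is abelian over some number field $K\subseteq L$. The following are equivalent.*

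1. *$L$ has* (N).
2. *$L$ does not contain the cyclotomic $\mathbb Z_\ell$-extension of $\mathbb Q$ for any $\ell$.*
3. *$L\cap\mathbb Q^{ab}$ is a number field.*
4. *$L$ has* (N$^+$).

The main implication holds over any base field and under weaker hypotheses (Theorem 10). For multiple $\mathbb Z_\ell$-extensions we find the largest rank compatible with (N).

**Theorem 3.** *Let $K$ be a number field, and let $\mathbb Z_\ell^s$ be the Galois group of the compositum of all its $\mathbb Z_\ell$-extensions. Then $K$ has a $\mathbb Z_\ell^{s-1}$-extension with* (N$^+$), *and no $\mathbb Z_\ell^{s}$-extension with* (N). *In particular, every number field that is not totally real has a $\mathbb Z_\ell$-extension with* (N).

These theorems rest on the following notion. Let $L/K$ be abelian, and let $\mathfrak p$ be a prime of $K$ whose norm is a prime number $p$. A *Frobenius element at $\mathfrak p$* is any $\sigma\in\operatorname{Gal}(L/K)$ such that
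$$\sigma a\equiv a^p \pmod{\mathfrak P}$$
for all algebraic integers $a\in L$ and all primes $\mathfrak P\mid\mathfrak p$ of $L$. Such elements exist even when $\mathfrak p$ ramifies. Indeed, the congruence can be met at one $\mathfrak P$, and it then holds at all of them because the group is abelian.

**Definition.** A *Frobenius cycle at $p$* is a nonempty sequence $\sigma_1,\dots,\sigma_\lambda$ in $\operatorname{Gal}(L/K)$ such that
$$\sigma_1\sigma_2\cdots\sigma_\lambda=1$$
and each $\sigma_j$ is a Frobenius element at some prime $\mathfrak p_j$ of $K$ of norm $p$. Repetitions are allowed. We call $\lambda$ its *length*. The cycle has *ramification at most $e$* if each $\mathfrak p_j$ has ramification index at most $e$ in $L/K$.

A Frobenius cycle restricts to a Frobenius cycle in every subextension. In an anticyclotomic tower, a split prime $p=\mathfrak p\bar{\mathfrak p}$ gives the cycle $\sigma,\sigma^{-1}$, although $\sigma$ has infinite order.

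**Theorem 4 (main inequality).** *Let $K$ be a number field of degree $d$, and let $K(\alpha)/K$ be abelian. Let $S$ be a finite set of primes. Suppose that for each $p\in S$ the extension $K(\alpha)/K$ has a Frobenius cycle at $p$ of length $\lambda_p$ and ramification at most $e$. Then*
$$[K(\alpha):K]\le\Big(19\prod_{p\in S}p\Big)^{\prod_{p\in S}\lambda_p}
\qquad\text{or}\qquad
h(\alpha)>\frac1{405\,de}\sum_{p\in S}\frac{\log p}{p}-1 .$$

Neither the residue degrees of $K(\alpha)/K$ nor any discriminant appears in this statement.

### The method

The proof has two parts. In Section 3 we show that if $x$ has small height compared with $\sum_{p\in S}(\log p)/p$, then a power of $x$ is a rational function of unexpectedly low degree in $x$ and its Frobenius conjugates. Such an identity is no contradiction by itself, since roots of unity satisfy $\sigma x=x^p$. It says that Frobenius elements increase degrees. In Section 4 we use the cycles to build a finite, closed system of these identities. Degrees cannot keep increasing inside a finite system, so the system has only finitely many solutions. Bézout's theorem then bounds the degree of $\alpha$.

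The use of Frobenius congruences for height bounds goes back to Dobrowolski [Do] and, for abelian extensions, to [AD] and [AZ]. Collecting a contribution $(\log p)/p$ from many primes in one determinant is the idea behind [BZ, Theorem 2] and Salberger's global determinant method [S]. The new points are to apply this to all the Frobenius conjugates at once, with no assumption on the algebraic relations among them, and to close the resulting system by means of cycles.

## 2. Local estimates

In Sections 2–4, $K$ is a number field of degree $d$, and $F/K$ is a finite abelian extension with group $G$.

For a place $v$ of $F$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\mathbb Q$. Put $\nu_v=[F_v:\mathbb Q_v]/[F:\mathbb Q]$ and $|x|_v^+=\max(1,|x|_v)$. For $x\in F^\times$ we have
$$h(x)=\sum_v\nu_v\log|x|_v^+,\qquad \sum_v\nu_v\log|x|_v=0,\qquad \sum_{v\mid\infty}\nu_v=1 .$$
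Also $h(1/x)=h(gx)=h(x)$ for $g\in G$. For finite $v$, let $\pi_v$ be a uniformizer.

**Lemma 5.** *Let $\mathfrak p$ be a prime of $K$ of prime norm $p$, with ramification index at most $e$ in $F/K$. Let $\sigma$ be a Frobenius element at $\mathfrak p$. Then for all $x\in F$ and $v\mid\mathfrak p$,*
$$|x^p-\sigma x|_v\le|\pi_v|_v\,(|x|_v^+)^p\,|\sigma x|_v^+ . \tag{1}$$
*Moreover,*
$$\sum_{v\mid \mathfrak p}\nu_v\log|\pi_v|_v\le-\frac{\log p}{de}. \tag{2}$$

*Proof.* The defining congruence shows that $\sigma$ fixes the prime $\mathfrak P$ corresponding to $v$. Hence $|\sigma x|_v=|x|_v$. The congruence extends to the localization of $\mathcal O_F$ at $\mathfrak P$, which gives (1) when $|x|_v\le1$. If $|x|_v>1$, apply this case to $1/x$ and multiply by $|x^p\,\sigma x|_v$.

The left side of (2) equals
$$-\frac1{[F:\mathbb Q]}\sum_{\mathfrak P\mid\mathfrak p}\log N\mathfrak P=-\frac{\log p}{d\,e_{\mathfrak p}},$$
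where $e_{\mathfrak p}\le e$ is the ramification index. ∎

## 3. Small height forces a relation

Let $p_1,\dots,p_r$ be distinct primes with
$$\sum_{i=1}^r\frac1{p_i}\le\frac18 . \tag{3}$$
Fix $e\ge1$ and put
$$w_i=\frac{\log p_i}{de},\qquad \Sigma=\sum_i\frac{w_i}{p_i},\qquad D=8p_1\cdots p_r,\qquad D_i=\frac D{p_i},\qquad J=\frac{5D}4 .$$
The numbers $J$, $D/8$ and $D_i/8$ are integers, and
$$D+\sum_iD_i\le\frac98D,\qquad \sum_iw_iD_i=D\Sigma,\qquad 0<w_i<p_i. \tag{4}$$

**Proposition 6.** *For each $i$, let $\sigma_i\in G$ be a Frobenius element at a prime $\mathfrak p_i$ of norm $p_i$ whose ramification index in $F/K$ is at most $e$. Let $x\in F^\times$ and $y_i=\sigma_ix$. Suppose that*
$$h(x)\le\frac{\Sigma}{45}-\frac12 .$$
*Then there are $A,B\in K[X,Y_1,\dots,Y_r]$, of degree at most $D$ in $X$ and at most $D_i$ in each $Y_i$, such that*
$$x^JB(x,y_1,\dots,y_r)=A(x,y_1,\dots,y_r),\qquad B(x,y_1,\dots,y_r)\neq0 .$$

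*Proof.* Let $\mathcal B$ be the set of integer vectors $u=(a,b_1,\dots,b_r)$ with $0\le a\le D$ and $0\le b_i\le D_i$. For $u\in\mathcal B$ put
$$m_u=x^ay^b=x^ay_1^{b_1}\cdots y_r^{b_r}\in F.$$
Let $R\subseteq F$ be the $K$-span of these elements, and let $M=\dim_KR\ge1$.

The proposition asserts that $R\cap x^JR\ne0$. We assume
$$R\cap x^JR=0 \tag{5}$$
and show that $h(x)>\Sigma/45-1/2$.

**Step 1: a basis of small weight.** Call $\mathcal E\subseteq\mathcal B$ a *basis* if the family $(m_u)_{u\in\mathcal E}$ is a $K$-basis of $R$. Define the weight of $u$ by
$$\omega(u)=a+\sum_iw_ib_i .$$
Put $u_0=(D,D_1,\dots,D_r)$, so that $\omega(u)+\omega(u_0-u)=D(1+\Sigma)$.

Suppose we replace $x$ by $1/x$, and hence each $y_i$ by $1/y_i$. Then $R$ is replaced by $m_{u_0}^{-1}R$, and a basis $\mathcal E$ gives the basis $u_0-\mathcal E$ of the new space. The height of $x$, the dimension $M$ and the assumption (5) are unchanged. One of $\mathcal E$ and $u_0-\mathcal E$ has total weight at most $\frac12MD(1+\Sigma)$. After making this replacement if necessary, we may therefore assume that some basis has total weight at most this number.

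Fix a basis $\mathcal E$ of least total weight. Then
$$\sum_{u\in\mathcal E}\omega(u)\le\tfrac12MD(1+\Sigma). \tag{6}$$
Minimality also gives the following property.

$(\ast)$ *For every $u'\in\mathcal B$, the element $m_{u'}$ is a $K$-linear combination of the $m_u$ with $u\in\mathcal E$ and $\omega(u)\le\omega(u')$.*

Indeed, if $m_u$ has a nonzero coefficient in the expansion of $m_{u'}$, then exchanging $u$ for $u'$ gives another basis.

**Step 2: most basis elements have large degree in $x$.** For $t\ge0$, let $R_t$ be the $K$-span of the $x^ay^b$ with $0\le a\le t$ and $0\le b_i\le D_i$. Thus $R_D=R$. Put $R_{-1}=0$ and $c_t=\dim R_t/R_{t-1}$. Multiplication by $x$ induces a surjection $R_t/R_{t-1}\to R_{t+1}/R_t$. Hence $c_0\ge c_1\ge\cdots$.

By (5), the space $R_{D+J}$ contains the direct sum $R\oplus x^JR$. Therefore
$$M\le c_{D+1}+\dots+c_{D+J}\le Jc_D .$$
It follows that $c_t\ge M/J$ for all $t\le D$, and so
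$$\dim R_{D/8}\le M-\frac{7D}8\cdot\frac MJ=\frac3{10}M .$$
Consequently, at most $\frac3{10}M$ elements of $\mathcal E$ have $a\le D/8$.

**Step 3: counting the available congruences.** For $u=(a,b)\in\mathcal E$ put
$$j_i(u)=\min\big(\lfloor a/p_i\rfloor,\ D_i-b_i\big),\qquad \rho(u)=\sum_iw_i(D_i-b_i).$$
We have $0\le\rho(u)\le D\Sigma$ and $\rho(u)\ge D\Sigma-\omega(u)$. By (6),
$$\sum_{u\in\mathcal E}\rho(u)\ge\tfrac12MD(\Sigma-1).$$
By Step 2, the elements with $a\le D/8$ contribute at most $\frac3{10}MD\Sigma$ to this sum.

If $a>D/8$, then $\lfloor a/p_i\rfloor\ge D_i/8$, because $D_i/8$ is an integer. For such $u$ we get $j_i(u)\ge(D_i-b_i)/8$ for every $i$, and hence $\sum_iw_ij_i(u)\ge\rho(u)/8$. Therefore
$$\sum_{i}w_i\sum_{u\in\mathcal E}j_i(u)\ \ge\ \frac{MD}8\Big(\frac{\Sigma-1}2-\frac{3\Sigma}{10}\Big)=MD\Big(\frac\Sigma{40}-\frac1{16}\Big). \tag{7}$$

**Step 4: the determinant.** The elements $m_u$ with $u\in\mathcal E$ are linearly independent over $K$. Since $F/K$ is Galois, the matrix $(gm_u)_{g\in G,\,u\in\mathcal E}$ has rank $M$. Choose $g_1,\dots,g_M\in G$ such that
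$$\Delta=\det(g_sm_u)_{1\le s\le M,\ u\in\mathcal E}\ne0 .$$
For each place $v$ put
$$\Lambda_{s,v}=(|g_sx|_v^+)^D\prod_i(|g_sy_i|_v^+)^{D_i},\qquad\Lambda_v=\prod_{s=1}^M\Lambda_{s,v}.$$
All $g_sx$ and $g_sy_i$ have height $h(x)$. So (4) gives
$$\sum_v\nu_v\log\Lambda_v\le\tfrac98MD\,h(x). \tag{8}$$
The entries of row $s$ have absolute value at most $\Lambda_{s,v}$. The ultrametric inequality and Hadamard's inequality give
$$|\Delta|_v\le\Lambda_v\quad(v\nmid\infty),\qquad|\Delta|_v\le M^{M/2}\Lambda_v\quad(v\mid\infty). \tag{9}$$

We now improve (9) at the places above $\mathfrak p_i$. Fix $i$. For $u=(a,b)\in\mathcal E$, write $j=j_i(u)$ and define
$$m'_u=x^{a-p_ij}\,(x^{p_i}-y_i)^j\,y^b
=m_u+\sum_{k=1}^{j}(-1)^k\binom jk x^{a-p_ik}\,y_i^k\,y^b .$$
By the definition of $j_i(u)$, the exponent vector of the $k$-th term lies in $\mathcal B$. Its weight is $\omega(u)-k(p_i-w_i)$, which is less than $\omega(u)$. By $(\ast)$, the difference $m'_u-m_u$ is a $K$-linear combination of basis elements of weight strictly less than $\omega(u)$.

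If $\mathcal E$ is ordered by weight, the passage from $(m_u)$ to $(m'_u)$ is thus given by a unitriangular matrix over $K$. The $g_s$ fix $K$, so
$$\Delta=\det(g_sm'_u).$$
Because this is an exact equality, we need no bound on the entries of the unitriangular matrix.

Let $v\mid\mathfrak p_i$. Since $G$ is abelian, $g_sy_i=\sigma_i(g_sx)$. Apply (1) to $g_sx$, and use $a\le D$ and $b_i+j\le D_i$. This gives
$$|g_sm'_u|_v\le|\pi_v|_v^{\,j_i(u)}\,\Lambda_{s,v}.$$
Hence
$$|\Delta|_v\le|\pi_v|_v^{\sum_{u\in\mathcal E}j_i(u)}\,\Lambda_v\qquad(v\mid\mathfrak p_i). \tag{10}$$

**Step 5: the product formula.** The sets of places above the different $\mathfrak p_i$ are disjoint. Apply the product formula to $\Delta$, using (10) at these places and (9) elsewhere. By (2), (7) and (8),
$$0\le\frac98MD\,h(x)+\frac M2\log M-MD\Big(\frac\Sigma{40}-\frac1{16}\Big).$$
We also have $M\le(D+1)\prod_i(D_i+1)\le2^{9D/8}$. Dividing by $\frac98MD$, we obtain
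$$h(x)\ge\frac\Sigma{45}-\frac1{18}-\frac{\log2}2>\frac\Sigma{45}-\frac12 .$$
This contradicts the hypothesis, so (5) is false. ∎

## 4. Cycles bound the degree

We keep the notation of Section 3, including the assumption (3).

**Proposition 7.** *Suppose that for each $i$ the extension $F/K$ has a Frobenius cycle at $p_i$ of length $\lambda_i$ and ramification at most $e$. If $\alpha\in F$ and $h(\alpha)\le\Sigma/45-1/2$, then*
$$[K(\alpha):K]\le(19\,p_1\cdots p_r)^{\lambda_1\cdots\lambda_r}.$$

*Proof.* We may assume $\alpha\ne0$. Let $\sigma_{i,1},\dots,\sigma_{i,\lambda_i}$ be the cycle at $p_i$. Put
$$\mathcal T=\prod_{i=1}^r\mathbb Z/\lambda_i\mathbb Z,$$
and let $\varepsilon_1,\dots,\varepsilon_r$ be its standard generators. For $t=(t_1,\dots,t_r)\in\mathcal T$, with $0\le t_i<\lambda_i$, define
$$x_t=\Big(\prod_{i=1}^r\sigma_{i,1}\sigma_{i,2}\cdots\sigma_{i,t_i}\Big)\alpha .$$
Thus $x_0=\alpha$. Since $G$ is abelian and each cycle has product $1$,
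$$x_{t+\varepsilon_i}=\sigma_{i,t_i+1}\,x_t\qquad\text{for all }t\text{ and }i,$$
including the case $t_i=\lambda_i-1$.

We may therefore apply Proposition 6 to each $x_t$, with $y_i=x_{t+\varepsilon_i}$. Let $A_t,B_t$ be the resulting polynomials. In the affine space over $\overline K$ with coordinates $(X_t)_{t\in\mathcal T}$, write
$$\mathbf X_t=(X_t,X_{t+\varepsilon_1},\dots,X_{t+\varepsilon_r}).$$
Let $Z$ be the closed set defined by the equations
$$X_t^J\,B_t(\mathbf X_t)=A_t(\mathbf X_t)\qquad(t\in\mathcal T). \tag{11}$$
Let $V\subseteq Z$ be the open subset where $B_t(\mathbf X_t)\ne0$ for all $t$. The set $V$ is defined over $K$ and contains the point $(x_t)_t$. It therefore contains all $K$-conjugates of this point, and there are at least $[K(\alpha):K]$ of them.

We claim that $V$ is finite. If not, $V$ contains an irreducible curve. Let $C$ be its smooth projective model. The coordinates give rational functions $f_t$ on $C$, not all constant, which satisfy (11) and for which each $B_t(\mathbf f_t)$ is a nonzero function.

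Write $(f)_\infty$ for the polar divisor of $f$, which is $0$ if $f$ is constant. Choose $t$ for which $\delta=\deg(f_t)_\infty$ is largest. Then $\delta>0$. The poles of both $A_t(\mathbf f_t)$ and $B_t(\mathbf f_t)$ are bounded by the divisor
$$E=D\,(f_t)_\infty+\sum_iD_i\,(f_{t+\varepsilon_i})_\infty .$$
Hence the poles of $f_t^J=A_t(\mathbf f_t)/B_t(\mathbf f_t)$ are bounded by the effective divisor $E+\operatorname{div}B_t(\mathbf f_t)$, which has the same degree as $E$. By (4) and the choice of $t$,
$$\tfrac54D\delta=J\delta\le\deg E\le\tfrac98D\delta .$$
This is impossible, so $V$ is finite.

As $V$ is finite and open in $Z$, its points are isolated points of $Z$. The system (11) consists of $|\mathcal T|=\lambda_1\cdots\lambda_r$ equations, each of total degree at most $J+\frac98D=19p_1\cdots p_r$. By Bézout's inequality [F, Example 12.3.1], the common zero set of $n$ polynomials of degree at most $b$, where $b\geq1$, has at most $b^n$ irreducible components. This gives the stated bound. ∎

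It remains to remove the assumption (3). For a finite set $S$ of primes, write $W(S)=\sum_{p\in S}(\log p)/p$.

**Lemma 8.** *Every finite set $S$ of primes has a subset $S'$ with $\sum_{p\in S'}1/p\le1/8$ and $W(S)\le9W(S')+5$.*

*Proof.* If $\sum_{p\in S}1/p\le1/8$, take $S'=S$. Otherwise, let $p_0$ be the largest element of $S$ with $\sum_{p\in S,\,p\ge p_0}1/p>1/8$, and put $S'=\{p\in S:p>p_0\}$. Then $\sum_{p\in S'}1/p\le1/8$ and
$$W(S')\ge\Big(\frac18-\frac1{p_0}\Big)\log p_0 .$$
Since $8(\log p_0)/p_0<3$, this gives $\log p_0\le8W(S')+3$. By Mertens' estimate $\sum_{p\le p_0}(\log p)/p\le\log p_0+2$, we conclude that
$$W(S)\le W(S')+\log p_0+2\le9W(S')+5 .\qquad∎$$

**Proof of Theorem 4.** Suppose that $h(\alpha)\le W(S)/(405de)-1$. Let $S'=\{p_1,\dots,p_r\}$ be as in Lemma 8, so that $\Sigma=W(S')/(de)$. Then
$$h(\alpha)\le\frac{\Sigma}{45}+\frac5{405}-1\le\frac\Sigma{45}-\frac12 .$$
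Proposition 7, with $F=K(\alpha)$, gives the degree bound for $S'$. The bound for $S$ is at least as large. ∎

## 5. Fields with the Northcott property

**Corollary 9.** *Let $L$ be an abelian extension of a number field $K$, and let $e\ge1$. Let $\mathcal P$ be a set of primes at each of which $L/K$ has a Frobenius cycle of ramification at most $e$.*

(a) *If $\sum_{p\in\mathcal P}(\log p)/p=\infty$, then $L$ has* (N).

(b) *If $\mathcal P$ has positive lower density and the cycles have bounded length, then $L$ has* (N$^+$).

*Proof.* Let $d=[K:\mathbb Q]$.

(a) Given $T$, choose a finite $S\subseteq\mathcal P$ with $W(S)\ge405de(T+1)$. By Theorem 4, the elements of $L$ of height at most $T$ have bounded degree. By Northcott's theorem they are finite in number.

(b) Let $\lambda$ bound the lengths. Let $\alpha\in L$, and suppose that $N=[K(\alpha):K]$ is large. Put $P=\log\log N$ and $S=\{p\in\mathcal P:p\le P\}$. The double logarithm of the degree bound in Theorem 4 is at most
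$$\pi(P)\log\lambda+\log\log(19P^P),$$
where $\pi(P)$ counts the primes up to $P$. For large $P$ this is less than $P$. So the first alternative of Theorem 4 fails and the second holds.

By partial summation, $W(S)\ge c_1\log P$ for large $P$, with $c_1>0$ depending only on $\mathcal P$. Hence $h(\alpha)\ge c_2\log\log\log N$ for some $c_2>0$ and all large $N$. Since $N\ge[\mathbb Q(\alpha):\mathbb Q]/d$, property (N$^+$) follows. ∎

A Frobenius element of finite order, repeated, is a cycle. So (a) shows in particular that *an abelian extension of a number field with bounded ramification indices and finite residue degrees has* (N), however fast the residue degrees grow.

In the proofs below we use that the primes splitting completely in a number field have positive density, by Chebotarev's theorem.

**Proof of Theorem 1.** By class field theory, $K[n]/K$ is abelian and unramified outside $n$. Its Artin map is trivial on the ideals $\beta\mathcal O_K$ with $\beta\in\mathbb Z+n\mathcal O_K$ prime to $n$. In particular it is trivial on $p\mathcal O_K$ for every prime $p\nmid n$. The group $\operatorname{Gal}(K^{(m)}_{ab}/K)$ has exponent dividing $m!$.

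Put $L=K[\mathcal R]\cdot K^{(m)}_{ab}$. Let $\mathcal P$ be the set of primes $p>m$ that are not in $\mathcal R$ and split completely in $K$. It has positive density. For $p\in\mathcal P$, write $p\mathcal O_K=\mathfrak p_1\cdots\mathfrak p_d$ and choose Frobenius elements $\sigma_j\in\operatorname{Gal}(L/K)$ at the $\mathfrak p_j$.

The product $\sigma_1\cdots\sigma_d$ acts trivially on $K[\mathcal R]$. Hence $(\sigma_1\cdots\sigma_d)^{m!}=1$, which gives a cycle of length $d\cdot m!$. The inertia group at $\mathfrak p_j$ injects into $\operatorname{Gal}(K^{(m)}_{ab}/K)$. It is tame because $p>m$, so it is cyclic of order dividing $m!$. Corollary 9(b) now shows that $L$ has (N$^+$).

Finally, the anticyclotomic $\mathbb Z_\ell$-extension of an imaginary quadratic field $K$ is contained in $\bigcup_nK[\ell^n]$. ∎

**Theorem 10.** *Let $k$ be a number field and $L/k$ a Galois extension with group $\mathcal G$. Suppose that:*

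- *$\mathcal G$ has an open abelian subgroup;*
- *the group $\mathcal G^{ab}=\operatorname{Gal}(L\cap k^{ab}/k)$ has finite exponent;*
- *the ramification indices of $L/k$ are bounded, apart from those above a set $\mathcal R$ of primes of density zero.*

*Then $L$ has* (N$^+$).

If $\mathcal G$ is abelian of finite exponent, the third condition is automatic, and we recover [BZ, Theorem 1].

*Proof.* Choose an open normal abelian subgroup $\mathcal A$ of $\mathcal G$, and let $K$ be its fixed field. Let $\tau_1,\dots,\tau_n$ represent the cosets of $\mathcal A$, and let $m$ be the exponent of $\mathcal G^{ab}$.

The transfer $\operatorname{Ver}:\mathcal G\to\mathcal A$ is a continuous homomorphism to an abelian group, so it factors through $\mathcal G^{ab}$. For $\sigma\in\mathcal A$ it is given by $\operatorname{Ver}(\sigma)=\prod_j\tau_j\sigma\tau_j^{-1}$. Therefore
$$\Big(\prod_{j=1}^n\tau_j\sigma\tau_j^{-1}\Big)^m=1\qquad\text{for all }\sigma\in\mathcal A. \tag{12}$$

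Let $p\notin\mathcal R$ split completely in $K$, and let $\sigma\in\mathcal A$ be a Frobenius element at a prime $\mathfrak p\mid p$. Then $\tau_j\sigma\tau_j^{-1}$ is a Frobenius element at $\tau_j\mathfrak p$. So (12) is a Frobenius cycle at $p$ of length $mn$ and bounded ramification. These primes have positive density, and Corollary 9(b) applies. ∎

**Proof of Theorem 2.** The implication (3)⇒(4) is a case of Theorem 10. The implication (4)⇒(1) follows from Northcott's theorem.

(1)⇒(2). The field $\mathbb Q(\mu_{\ell^\infty})$ contains infinitely many roots of unity, and it is a finite extension of the cyclotomic $\mathbb Z_\ell$-extension. Since (N) is preserved by finite extensions [DZ, Theorem 2.1], the cyclotomic $\mathbb Z_\ell$-extension does not have (N). Neither does any field containing it.

(2)⇒(3). Let $n$ be the product of the primes ramified in $L$. By the Kronecker–Weber theorem, $\operatorname{Gal}(L\cap\mathbb Q^{ab}/\mathbb Q)$ is a quotient of $\prod_{\ell\mid n}\mathbb Z_\ell^\times$. The latter is the product of a finite group and $\prod_{\ell\mid n}\mathbb Z_\ell$. If the quotient is infinite, it therefore maps onto $\mathbb Z_\ell$ for some $\ell\mid n$. Then $L$ contains a $\mathbb Z_\ell$-extension of $\mathbb Q$, and the only one is the cyclotomic one. ∎

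**Proof of Theorem 3.** Let $\widetilde K$ be the compositum of all $\mathbb Z_\ell$-extensions of $K$. It is unramified outside $\ell$, and $s\ge r_2+1$, where $r_2$ is the number of complex places of $K$ [Wa, §13.1]. The only $\mathbb Z_\ell^s$-extension of $K$ is $\widetilde K$. It contains the cyclotomic $\mathbb Z_\ell$-extension of $\mathbb Q$, so it does not have (N).

Embed $\mathbb Z_\ell^\times$ diagonally in $\prod_{v\mid\ell}\mathcal O_{K_v}^\times$, and let $H\subseteq\operatorname{Gal}(\widetilde K/K)$ be its image under the reciprocity map. This is a closed subgroup of $\mathbb Z_\ell$-rank at most $1$. For a prime $p\ne\ell$, global reciprocity applied to the principal idèle $p$ shows that the Artin symbol of $p\mathcal O_K$ lies in $H$.

The group $\operatorname{Gal}(\widetilde K/K)/H$ has a quotient isomorphic to $\mathbb Z_\ell^{s-1}$. Let $L/K$ be the corresponding extension. Every prime $p\neq\ell$ that splits completely in $K$ gives an unramified Frobenius cycle of length $[K:\mathbb Q]$ for $L/K$. By Corollary 9(b), $L$ has (N$^+$). If $K$ is not totally real, then $s-1\ge r_2\ge1$, which gives the last assertion. ∎

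## 6. Consequences and limits

**Dynamics.** Let $L$ be any of the Northcott fields above, for instance an anticyclotomic $\mathbb Z_\ell$-extension. The preperiodic points of a morphism $\mathbb P^n\to\mathbb P^n$ of degree at least $2$ over $\overline{\mathbb Q}$ have bounded height, so only finitely many of them lie in $\mathbb P^n(L)$. For these fields this answers the question of Dvornicich and Zannier on preperiodic points of polynomials that is discussed in [W1]. By [DZ, Theorem 3.1], $L$ also has Narkiewicz's property (P): no polynomial in $L[X]$ of degree at least $2$ maps an infinite subset of $L$ onto itself.

**Varying the base field.** Theorem 4 depends on $K$ only through its degree. Fix $d$ and $T$, and choose $S$ with $W(S)\ge405d(T+1)$. Consider all fields $K$ of degree $d$ in which the primes of $S$ split completely. In the Hilbert class field of such a $K$, each $p\in S$ gives an unramified cycle of length $d$. Hence all these Hilbert class fields together contain only finitely many numbers of height at most $T$.

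**What is not proved.** Step 4 of Proposition 6 needs the Frobenius elements to commute with the automorphisms $g_s$. The argument therefore does not settle the question of Bombieri and Zannier on $K^{(m)}$ for $m\ge3$. It also needs many primes with small ramification. So it leaves open whether the compositum of *all* ring class fields of an imaginary quadratic field has (N). By Corollary 9(a), property (N) does hold once the conductors avoid a set of split primes with $\sum(\log p)/p=\infty$, and such a set can have density zero.
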